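\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\title[Sharp Limit Theorems for Martingale Problems]{Sharp Limit Theorems for Cylindrical\\ Martingale Problems with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cylindrical Martingale Problem, Limit Theorem, Tightness, Feller Property, Compact Semigroup, Stochastic Convolution}

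\begin{document}

\begin{abstract}
We prove limit theorems for cylindrical martingale problems with L\'evy generators in which tightness of the solutions is a conclusion instead of a hypothesis. Suppose that the linear part generates a compact semigroup and that the noise satisfies local integrability conditions. Then convergence of the generators to a well-posed limit gives convergence in the Skorokhod space if and only if the mean intensities of the large jumps are tight. Compactness is necessary: every non-compact semigroup admits a well-posed problem with bounded continuous drift which is not Feller. For white noise and quasi-contractive semigroups, square integrability of the Hilbert--Schmidt norm suffices. For general semigroups it does not, and we find a sufficient summability condition with optimal exponent.
\end{abstract}
\maketitle

\section{Introduction}
The laws of solutions to semilinear stochastic partial differential equations (SPDEs) with L\'evy noise are described by cylindrical martingale problems (MPs), see \cite{C19,Kun}. In finite dimensions, solutions to MPs converge as soon as their coefficients converge and the limiting MP is well-posed with continuous coefficients \cite{JS,SV}. Criens \cite[Theorem 2]{C} extended this principle to reflexive Banach spaces under the additional hypothesis that the stopped solutions are tight. For SPDEs he verified this hypothesis for Wiener noise in Hilbert spaces, and he pointed out that the factorization method used there breaks down when jumps are present \cite[Section 5.2]{C}.

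The purpose of this article is to remove the tightness hypothesis and to determine how far this can be done. Our main result, Theorem \ref{th1}, states the following. Let the linear part generate a compact semigroup \(S\) and let the characteristics satisfy local bounds. Then the solutions converge if and only if the mean intensities of their large jumps are tight. In particular, they converge whenever the jump kernels converge weakly away from the origin. The semigroup need not be contractive or analytic, it may vary along the sequence, and the noise may be cylindrical.

Two further theorems show that the assumptions are sharp. First, well-posedness and continuity of the coefficients imply the Feller property for all admissible coefficients \emph{if and only if} \(S\) is compact. Second, for white noise in a Hilbert space, \cite{C} requires \(\int_0^1 s^{-2\lambda}\|S_s\|^2_\HS\, ds<\infty\) for some \(\lambda>0\). We reach the endpoint \(\lambda=0\) for quasi-contractive semigroups and disprove it in general. For arbitrary semigroups, \(s^{-2\lambda}\) can be replaced by \((1+\log^*(1/s))^\vartheta\) if \(\vartheta>1\), but not if \(\vartheta<1\). Here \(\log^*\) is the iterated logarithm.

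As an application we obtain c\`adl\`ag paths for Ornstein--Uhlenbeck processes driven by Hilbert space valued L\'evy processes, for every \(C_0\)-semigroup.

We now compare our results with the literature. Limit theorems for SPDEs with Wiener noise were proved in \cite{C,Kun,Sei}, where explicit tightness conditions come from the factorization and compactness methods of \cite{DKZ,GG}. The abstract theory in \cite{CPS} is mainly concerned with the identification of limits. With jumps, stability is known for monotone drifts \cite{SZ}. Existence has been shown for stable noise and compact analytic contraction semigroups \cite{BTR}, and for arbitrary cylindrical L\'evy noise and Lipschitz coefficients \cite{BCJR}. The results on c\`adl\`ag paths that we know use contractivity \cite{Kot,ZBH}, analyticity \cite{PZ} or a diagonal structure \cite{BT}; see \cite{IMMTZ} for the diagonal Gaussian case. We have found no limit theorem for SPDEs with jumps, merely continuous coefficients and a general compact semigroup. For \(A=0\), the failure of continuous dependence in infinite dimensions is due to De Blasi and Pianigiani \cite{DP}.

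Recently, Veraar and van Winden \cite{VW} constructed unbounded stochastic convolutions with one-dimensional noise and random integrands. They also proved a positive result for Brownian noise and arbitrary semigroups by chaining. Our counterexample concerns additive white noise, but like theirs it uses multipliers of a conditional trigonometric basis, a device that appears already in \cite{BC}. Applying It\^o's formula to a regularized norm, as we do below, is an idea from \cite{BP}; see also \cite{Pin}.

Section \ref{s2} fixes the setting and Section \ref{s3} contains the main results. In Section \ref{s4} we specialize to Hilbert spaces and give examples. The remaining proofs are in Section \ref{s5}, and the appendix states the results that we import.

\section{Cylindrical Martingale Problems}\label{s2}
We adopt the framework of \cite{C}. Let \(\B\) be a real separable reflexive Banach space and let \(B_m\) be its closed ball of radius \(m\in(0,\infty]\). Let \(\Omega\) be the Skorokhod space of c\`adl\`ag paths \(\R_+\to\B\), with coordinate process \(X\) and natural filtration \((\mathcal F_t)\). We set
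\[
\tau_m\triangleq\inf(t\ge0\colon \|X_{t-}\|\ge m\text{ or }\|X_t\|\ge m),\qquad \tau_\infty\triangleq\infty .
\]
Fix a bounded Borel map \(h\colon\B\to\B\) and a \(\delta_h\in(0,1]\) such that \(h(y)=y\) for \(\|y\|\le\delta_h\). The coefficients of an MP are the following:
\begin{enumerate}
\item[(i)] the generator \(A\) of a \(C_0\)-semigroup \(S\) on \(\B\);
\item[(ii)] a Borel map \(b\colon\B\to\B\);
\item[(iii)] bounded positive symmetric operators \(a(x)\colon\B^*\to\B\) such that \(x\mapsto a(x)y^*\) is Borel for all \(y^*\in\B^*\);
\item[(iv)] a Borel kernel \(K\) on \(\B\) with \(K(\cdot,\{0\})=0\).
\end{enumerate}
It is always assumed that, for every \(\delta>0\), the function
\begin{equation}\label{standing}
x\mapsto\|b(x)\|+\|a(x)\|+K(x,\{\|y\|>\delta\})+\sup_{\|y^*\|\le1}\int_{\|y\|\le\delta}\la y,y^*\ra^2K(x,dy)
\end{equation}
is bounded on bounded sets. For \(f=g(\la\cdot,y_1^*\ra,\dots,\la\cdot,y_d^*\ra)\) with \(g\in C^2_b(\R^d)\) and \(y_i^*\in D(A^*)\), write \(\partial_if\) and \(\partial^2_{ij}f\) for the derivatives of \(g\) at the same argument. Put \(\nabla f\triangleq\sum_i\partial_if\,y_i^*\) and
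\begin{align*}
\cK f(x)\triangleq{}&\la x,A^*\nabla f(x)\ra+\la b(x),\nabla f(x)\ra+\tfrac12\sum_{i,j}\la a(x)y_i^*,y_j^*\ra\,\partial^2_{ij}f(x)\\
&+\int\big(f(x+y)-f(x)-\la h(y),\nabla f(x)\ra\big)K(x,dy).
\end{align*}

\begin{definition}
A law \(P\) on \(\Omega\) \emph{solves the MP} \((A,b,a,K,\eta)\), written \(P\in\cM(A,b,a,K,\eta)\), if \(X_0\) has law \(\eta\) and \(f(X)-\int_0^\cdot\cK f(X_{s-})\,ds\) is a local martingale for all such \(f\) with \(g\in C^2_c(\R^d)\). The MP \((A,b,a,K)\) is \emph{well-posed} if it has exactly one solution \(P_x\) for each Dirac initial law \(\varepsilon_x\). It is then called \emph{Feller} if \(x\mapsto P_x\) is weakly continuous.
\end{definition}

Let \(\mathcal D\) be the set of all \(g(\la\cdot,y^*\ra)\) with \(g\in C_c^2(\R)\) and \(y^*\in D(A^*)\).

We fix \(p\in[1,2]\) and \(D\ge1\) such that
\begin{equation}\label{smooth}
\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+2D\|y\|^p,\qquad x,y\in\B.
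\end{equation}
Every space admits \(p=1\), Hilbert spaces admit \(p=2\), and \(L^r\) admits \(p=r\wedge2\). For a positive symmetric operator \(Q\colon\B^*\to\B\), we set \(\gamma(Q)\triangleq E\|G\|^2\) if \(Q\) is the covariance of a centered Gaussian vector \(G\) in \(\B\), and \(\gamma(Q)\triangleq\infty\) otherwise. In a Hilbert space, \(\gamma\) is the trace.

Finally, we define
\[
N_0\triangleq1,\qquad N_{k+1}\triangleq2^{N_k},\qquad I_k\triangleq(1/N_{k+1},1/N_k],
\]
and \(\log^*(1/s)\triangleq k\) for \(s\in I_k\).

\section{Limit Theorems and the Feller Property}\label{s3}
Throughout, \(P^n\in\cM(A^n,b^n,a^n,K^n,\eta^n)\), and \(S^n\) and \(\cK^n\) are the corresponding semigroups and generators. The first three conditions are those of \cite{C}.
\begin{enumerate}
\item[(M1)] \(\cK f\) is continuous for every \(f\in\mathcal D\).
\item[(M2)] For every \(f\in\mathcal D\) there are uniformly bounded functions \(f^n=g^n(\la\cdot,y^*_n\ra)\), with \(g^n\in C^2_b(\R)\) and \(y_n^*\in D((A^n)^*)\), such that \(\sup_n|\cK^nf^n|\) is bounded on bounded sets, and \(f^n\to f\) and \(\cK^nf^n\to\cK f\) uniformly on compact sets.
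\item[(M3)] \(\eta^n\to\eta\) weakly.
\end{enumerate}
We use two conditions on the semigroups.
\begin{enumerate}
\item[(S1)] \(S^n_tx\to S_tx\) uniformly in \(t\in[0,1]\), for every \(x\in\B\).
\item[(S2)] \(\{S^n_tx_n\colon n\in\N\}\) is relatively compact for every \(t>0\) and every bounded sequence \((x_n)\).
\end{enumerate}
Condition (S2) holds if \(S\) is compact, i.e.\ \(S_t\) is compact for all \(t>0\), and \(\|S^n_t-S_t\|\to0\) for all \(t>0\).

The next four conditions refer to a radius \(m\in(0,\infty]\). All constants and functions in them may depend on \(m\).
\begin{enumerate}
\item[(N1)] There are \(q,C_0\in[1,\infty)\) such that for all \(n\), \(x\in B_m\) and \(\|y^*\|\le1\),
\[
\|b^n(x)\|+\|a^n(x)\|+\int(1\wedge\|y\|^q)K^n(x,dy)+\int_{\|y\|\le1}\la y,y^*\ra^2K^n(x,dy)\le C_0 .
\]
\item[(N2)] If \(p<2\), then \(a^n=0\). There is a Borel function \(\kappa\) such that for all \(n\), \(x\in B_m\) and \(s\in(0,1]\),
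\[
\gamma\big(S^n_sa^n(x)(S^n_s)^*\big)+\int_{\|y\|\le1}\|S^n_sy\|^pK^n(x,dy)\le\kappa(s),
\]
and one of the following holds:
\begin{enumerate}
\item[(a)] \(\int_0^1\kappa(s)\,ds<\infty\), and \(\|S^n_t\|\le e^{\omega t}\) for some \(\omega\ge0\) and all \(n,t\);
\item[(b)] \(\sum_{k}\big(\int_{I_k}\kappa(s)\,ds\big)^{1/p}<\infty\).
\end{enumerate}
\item[(T1)] For every \(t\ge0\), the measures \(P^n(X_t\in\cdot\,,\,t<\tau_m)\), \(n\in\N\), are tight.
\item[(T2)] For all \(\delta,T>0\), the following measures are tight:
\[
\Lambda^n(\cdot)\triangleq E^n\Big[\int_0^{T\wedge\tau_m}K^n\big(X_s,\cdot\cap\{\|y\|>\delta\}\big)ds\Big],\qquad n\in\N.
\]
\end{enumerate}
Note that (N2)(b) holds for every bounded \(\kappa\). Our last condition involves only the coefficients.
\begin{enumerate}
\item[(J)] For every \(\delta>0\) and every compact \(C\subset\B\), the measures \(K^n(x,\cdot\cap\{\|y\|>\delta\})\), \(n\in\N\), \(x\in C\), are tight.
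\end{enumerate}
Put \(K^\infty\triangleq K\). By Prohorov's theorem, (J) holds if \((n,x)\mapsto\int\varphi(y)K^n(x,dy)\) is continuous on \((\N\cup\{\infty\})\times\B\) for all \(\varphi\in C_b(\B)\) vanishing near the origin.

\begin{theorem}\label{th1}
Assume \textup{(M1)--(M3)} and \textup{(S1)}, and assume \textup{(N1)} and \textup{(N2)} for all \(m\in\N\). Let the MP \((A,b,a,K)\) be well-posed, and let \(P\) be its solution with initial law \(\eta\).
\begin{enumerate}
\item[\textup{(i)}] \(P^n\to P\) weakly if and only if \textup{(T1)} and \textup{(T2)} hold for all \(m\in\N\).
\item[\textup{(ii)}] Under \textup{(S2)}, \(P^n\to P\) weakly if and only if \textup{(T2)} holds for all \(m\in\N\).
\item[\textup{(iii)}] Under \textup{(S2)} and \textup{(J)}, \(P^n\to P\) weakly.
\end{enumerate}
\end{theorem}

The theorem rests on the following characterization of tightness, which needs neither continuity nor uniqueness. It is proved in Section \ref{p:tight}.

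\begin{proposition}\label{tight}
Fix \(m\in(0,\infty]\). Assume \textup{(S1), (N1), (N2)} and that \((\eta^n)\) is tight.
\begin{enumerate}
\item[\textup{(i)}] \((P^n\circ X_{\cdot\wedge\tau_m}^{-1})_{n\in\N}\) is tight if and only if \textup{(T1)} and \textup{(T2)} hold.
\item[\textup{(ii)}] If \(m<\infty\), then \textup{(S2)} implies \textup{(T1)}.
\item[\textup{(iii)}] \textup{(T1)} and \textup{(J)} together imply \textup{(T2)}.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
The sufficiency statements follow from Proposition \ref{tight} and Fact \ref{f:criens} in the appendix. If \(P^n\to P\), then \(X\) satisfies the compact containment condition \eqref{cc} below, and so do the stopped processes. By Step 1 in Section \ref{p:tight}, this implies (T1) and (T2).
\end{proof}

Next, we show that compactness of the semigroup is exactly what is needed. For a single MP, the conditions above refer to the constant sequence.

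\begin{theorem}\label{th2}
For the generator \(A\) of a \(C_0\)-semigroup \(S\) on \(\B\), the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \(S\) is compact.
\item[\textup{(ii)}] Every well-posed MP \((A,b,a,K)\) which satisfies \textup{(M1)}, \textup{(J)} and, for all \(m\in\N\), \textup{(N1)} and \textup{(N2)}, is Feller.
\item[\textup{(iii)}] Every well-posed MP \((A,b,0,0)\) with bounded continuous \(b\) is Feller.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{p:th2}. Our third theorem, proved in Section \ref{p:th3}, concerns the optimality of (N2).

\begin{theorem}\label{th3}
For every \(\beta\in(\frac12,1)\) there is a compact \(C_0\)-semigroup \(S\) on a separable Hilbert space such that
\begin{equation}\label{decay}
\Big(\int_{I_k}\|S_s\|_\HS^2\,ds\Big)^{1/2}\le C(1+k)^{-\beta},\qquad k\ge0,
\end{equation}
and such that the following hold:
\begin{enumerate}
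\item[\textup{(i)}] There are orthogonal projections \(a^n\), converging strongly to zero, and solutions \(P^n\in\cM(A,0,a^n,0,\varepsilon_0)\) with \(P^n(\sup_{t\le1}\|X_t\|\le R)\to0\) for every \(R>0\).
\item[\textup{(ii)}] For a cylindrical standard Brownian motion \(W\), the process \(\int_0^tS_{t-s}\,dW_s\) has no modification with locally bounded paths, although \(\int_0^1\|S_s\|^2_\HS\,ds<\infty\).
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
In part (i), the limiting MP \((A,0,0,0)\) is well-posed and all hypotheses of Theorem \ref{th1}(iii) other than (N2) hold. With \(\kappa(s)=\|S_s\|^2_\HS\), the sequence \(((\int_{I_k}\kappa)^{1/2})_k\) lies in \(\ell^r\) for every \(r>1/\beta\). Hence, for \(p=2\), the space \(\ell^1\) in (N2)(b) cannot be replaced by any \(\ell^r\) with \(r>1\), and quasi-contractivity cannot be dropped from (N2)(a).

In terms of weights, \(\int_0^1(1+\log^*(1/s))^\vartheta\kappa(s)\,ds<\infty\) implies (N2)(b) for \(p=2\) and \(\vartheta>1\), by the Cauchy--Schwarz inequality. Taking \(\beta>(1+\vartheta)/2\) shows that no \(\vartheta<1\) is sufficient. We do not settle the case \(\vartheta=1\).
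\end{remark}

\section{A Hilbert Space Setting}\label{s4}
In this section \(\B\) is a Hilbert space, \(p=2\) and \(A^n=A\).

\subsection{Corollaries}
We consider two conditions, each required for all \(m\in\N\).
\begin{enumerate}
\item[(H1)] \(S\) is compact and
\[
\sup_n\sup_{x\in B_m}\Big(\|b^n(x)\|+\operatorname{tr}a^n(x)+\int(1\wedge\|y\|^2)K^n(x,dy)\Big)<\infty .
\]
\item[(H2)] (N1) holds. Moreover, either \(S\) is quasi-contractive and \(\int_0^1\|S_s\|^2_\HS\,ds<\infty\), or \(\sum_k(\int_{I_k}\|S_s\|^2_\HS\,ds)^{1/2}<\infty\).
\end{enumerate}

\begin{corollary}\label{c1}
Assume \textup{(M1)--(M3)}, one of \textup{(H1)} and \textup{(H2)}, and that the MP \((A,b,a,K)\) is well-posed. Then \(P^n\to P\) weakly if and only if \textup{(T2)} holds for all \(m\in\N\). This is the case under \textup{(J)}.
\end{corollary}
\begin{proof}
Under (H1), conditions (N1) and (N2)(b) hold with \(q=2\) and constant \(\kappa\). Under (H2), the semigroup is compact, and summing over an orthonormal basis shows that \(\kappa(s)=C_0\|S_s\|^2_\HS\) is admissible. Now apply Theorem \ref{th1}.
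\end{proof}

For \(K^n=0\), conditions (A1) and (A5) of \cite{C} give (H1), and conditions (A3) and (A6) give (H2). Thus Corollary \ref{c1} contains the limit and Feller theorems of \cite{C} for well-posed diffusions. It is stronger even without jumps. For instance, a self-adjoint \(A\) with simple eigenvalues \(-k\log^2(1+k)\) is covered by (H2), but violates (A6). For quasi-contractive \(S\) the integrability in (H2) is optimal, because it is necessary for the existence of solutions with \(a=\mathrm{Id}\), \(b=0\) and \(K=0\).

\begin{corollary}\label{c2}
Let \(S\) be any \(C_0\)-semigroup, and let \(a\) and \(K\) be independent of \(x\) and satisfy \textup{(N1)} and \textup{(N2)}. Let \(W\) be a cylindrical standard Brownian motion and \(\pi\) an independent Poisson random measure with intensity \(ds\otimes K\) and compensated version \(\tilde\pi\). Then
\[
Y_t\triangleq\int_0^tS_{t-s}a^{1/2}dW_s+\int_0^t\!\!\int_{\|y\|\le1}S_{t-s}y\,\tilde\pi(ds,dy)+\int_0^t\!\!\int_{\|y\|>1}S_{t-s}y\,\pi(ds,dy)
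\]
has a c\`adl\`ag modification. In particular, this holds whenever the noise is a \(\B\)-valued L\'evy process.
\end{corollary}
\begin{proof}
Let \(\Pi_n\uparrow\mathrm{Id}\) be orthogonal projections of finite rank. Define \(Y^n\) by replacing \(a^{1/2}\) with \(a^{1/2}\Pi_n\) and restricting the jump integrals to \(\|y\|>1/n\). Its Gaussian part is continuous by \cite{DKZ}, so \(Y^n\) is c\`adl\`ag. Its law solves the MP with \(a^n=a^{1/2}\Pi_na^{1/2}\), \(K^n=\1_{\{\|y\|>1/n\}}K\) and \(b^n=\int(h(y)-y\1_{\{\|y\|\le1\}})K^n(dy)\). By dominated convergence, \(Y^n_t\to Y_t\) in probability. Hence (N1), (N2), (T1) and (T2) hold with \(m=\infty\), and the laws of the \(Y^n\) are tight.

An accumulation point has the same finite-dimensional distributions as \(Y\) along some countable dense set of times. Along this set, \(Y\) therefore has one-sided limits a.s. Since \(Y\) is right-continuous in probability, its right limits form a c\`adl\`ag modification.
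\end{proof}

\subsection{Examples}
The following examples show that neither (J) nor the \(q\)-th moment in (N1) can be omitted from Theorem \ref{th1}(iii). In both, \(a^n=0\), \(b^n=\int h\,dK^n\) and \(\eta^n=\varepsilon_0\). The limiting MP is \((A,0,0,0,\varepsilon_0)\), whose solution stays at the origin.

\begin{example}
Let \(\B=\ell^2\), \(Ae_k=-ke_k\) and \(K^n=\varepsilon_{e_n}\). For \(f\in\mathcal D\), the difference \(\cK^nf-\cK f=f(\cdot+e_n)-f\) tends to zero uniformly, and (H1) holds. But under every \(P^n\), jumps of norm one occur at rate one. Thus \(P^n\not\to P\).
\end{example}

\begin{example}
Let \(d_1=2\), \(d_{i+1}=d_i^5\) and \(\lambda_i=d_i^4\). On \(\B=\bigoplus_i\R^{d_i}\), let \(A=-\lambda_i\) on the \(i\)-th summand, so that \(\|S_s\|_\HS^2\le Cs^{-1/2}\). Put \(K^n=\sum_e(\varepsilon_{e/n}+\varepsilon_{-e/n})\), where \(e\) runs through the standard basis vectors of the summands \(n\le i<n+n^2\). Then \(|\cK^nf-\cK f|\le C_f/n^2\), and all hypotheses of Theorem \ref{th1}(iii) hold except for the \(q\)-th moment bound. The measures \(K^n(\{\|y\|>\delta\})\) are even bounded in \(n\) for each \(\delta>0\).

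Call a coordinate \emph{simple} if it jumps exactly once in \([0,1]\). A given subinterval of length \(1/\lambda_{i-1}\) contains the jump of a simple coordinate of the \(i\)-th summand, except with probability at most \(\exp(-2e^{-2}d_{i-1})\). The summands are independent. So, with probability tending to one, there are such jump times \(t_n<t_{n+1}<\dots\), one for each of the \(n^2\) summands, with \(t_n\le\frac12\) and \(t_i-t_{i-1}\le1/\lambda_{i-1}\). The last of these times, \(t\), satisfies \(t-t_i\le2/\lambda_i\) for all \(i\). Hence \(\|X_t\|^2\ge n^2(e^{-2}/n)^2=e^{-4}\), and \(P^n\not\to P\).
\end{example}

\section{Proofs}\label{s5}
We work with the usual augmentation of the filtration. Under (S1), the constant \(M\triangleq\sup_n\sup_{t\le1}\|S^n_t\|\) is finite, and \((n,t,x)\mapsto S^n_tx\) is continuous on \((\N\cup\{\infty\})\times[0,1]\times\B\), where \(S^\infty\triangleq S\). Under (N1),
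\[
K^n(x,\{\|y\|>\delta\})\le\nu(\delta)\triangleq C_0\delta^{-q},\qquad x\in B_m,\ \delta\le1 .
\]
In Section \ref{p:max} we drop the index \(n\). All constants there are independent of \(n\).

\subsection{A Maximal Estimate}\label{p:max}
For \(\delta\in(0,\delta_h]\) and \(r\le t\), we define
\begin{align*}
b_\delta(x)&\triangleq b(x)-\int_{\|y\|>\delta}h(y)K(x,dy),\\
R^\delta(r,t)&\triangleq X_t-S_{t-r}X_r-\sum_{r<s\le t}S_{t-s}\Delta X_s\1_{\{\|\Delta X_s\|>\delta\}},\\
Z^\delta(r,t)&\triangleq R^\delta(r,t)-\int_r^tS_{t-s}b_\delta(X_s)\,ds .
\end{align*}
For \(r\le s\le t\), we have
\begin{equation}\label{cocycle}
R^\delta(r,t)=S_{t-s}R^\delta(r,s)+R^\delta(s,t).
\end{equation}

\begin{lemma}\label{mild}
Let \(P\in\cM(A,b,a,K,\eta)\). The jump measure \(\mu\) of \(X\) has compensator \(K(X_{s-},dy)\,ds\). Let \(y^*\in D(A^*)\) and \(\psi_s\triangleq S^*_{t-s}y^*\). Then \(u\mapsto\la S_{t-u}Z^\delta(r,u),y^*\ra\) is a local martingale on \([r,t]\). Its purely discontinuous part is
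\[
\int_r^u\!\int_{\|y\|\le\delta}\la y,\psi_s\ra\,\tilde\mu(ds,dy),
\]
where \(\tilde\mu\) is the compensated jump measure. Its continuous part has quadratic variation \(\int_r^u\la a(X_s)\psi_s,\psi_s\ra\,ds\).
\end{lemma}
\begin{proof}
By \eqref{standing} and a cut-off argument, the martingale property extends to \(g\in C_b^2(\R^d)\). By \cite[Theorem II.2.42]{JS}, each process \((\la X,y_i^*\ra)_{i\le d}\) with \(y_i^*\in D(A^*)\) is a semimartingale whose characteristics are the images of the coefficients. As \(\B\) is reflexive, \(S^*\) is a \(C_0\)-semigroup with generator \(A^*\). So we can choose \((y_i^*)\subset D(A^*)\) dense in the unit ball of \(\B^*\). The sets \(\{\max_{i\le d}|\la y,y_i^*\ra|>\delta\}\) increase to \(\{\|y\|>\delta\}\), and the monotone class theorem identifies the compensator of \(\mu\). Consequently, for \(\psi\in D(A^*)\),
\begin{equation}\label{weak}
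\la X_u-X_0,\psi\ra=\int_0^u\big(\la X_s,A^*\psi\ra+\la b_\delta(X_s),\psi\ra\big)ds+\sum_{s\le u}\la\Delta X_s,\psi\ra\1_{\{\|\Delta X_s\|>\delta\}}+L_u(\psi),
\end{equation}
where \(L(\psi)\) is a local martingale of the asserted form with constant integrand \(\psi\). For a partition \((s_i)\) of \([r,u]\),
\[
\la X_u,\psi_u\ra-\la X_r,\psi_r\ra=\sum_i\la X_{s_{i+1}}-X_{s_i},\psi_{s_i}\ra-\sum_i\int_{s_i}^{s_{i+1}}\la X_{s_{i+1}},A^*\psi_s\ra\,ds .
\]
Insert \eqref{weak} and let the mesh tend to zero. The terms with \(A^*\) cancel in the limit, because \(s\mapsto A^*\psi_s\) is continuous. The drift and large jump terms converge pathwise. By \eqref{standing} and the continuity of \(s\mapsto\psi_s\), the martingale terms, stopped at any \(\tau_k\), converge in \(L^2\) to a martingale of the asserted form.
\end{proof}

For \(\rho>0\), put \(U_\rho(x)\triangleq(\rho^p+\|x\|^p)^{1/p}\). The point of the next lemma is that \(\kappa\) does not enter the term containing the confidence parameter \(L\).

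\begin{lemma}\label{conc}
Assume \textup{(S1), (N1)} and \textup{(N2)}. There is a constant \(C\) with the following property. Let \(r<u\le t\le r+1\), \(\delta\le\delta_h\), \(\rho\in(0,1]\), \(L\ge1\) and \(\int_{t-u}^{t-r}\kappa(s)\,ds\le v\le\rho^p\). Let \(\xi\) be \(\mathcal F_r\)-measurable with values in \(\B\). Then, outside an event of probability at most \(e^{-L}\), we have on \(\{u\le\tau_m\}\)
\[
U_\rho\big(\xi+S_{t-u}Z^\delta(r,u)\big)\le U_\rho(\xi)+2D\rho^{1-p}v+C\big(\sqrt{u-r}+\sqrt\delta\big)L .
\]
\end{lemma}
\begin{proof}
Let \(F\subset D(A^*)\) be a finite-dimensional subspace, and let \(F^*=\B/F_\perp\) carry the quotient norm \(\|\cdot\|_F\), which inherits \eqref{smooth}. Along a suitable increasing sequence of such subspaces, \(\|x\|_F\uparrow\|x\|\) for all \(x\). By Fatou's lemma, it suffices to prove the claim with \(\|\cdot\|_F\) in place of \(\|\cdot\|\).

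The function \(U_\rho\) on \(F^*\) is convex and \(1\)-Lipschitz. By \eqref{smooth} and the concavity of \(z\mapsto z^{1/p}\),
\[
U_\rho(x+y)+U_\rho(x-y)-2U_\rho(x)\le2D\rho^{1-p}\|y\|_F^p .
\]
Let \(U\) be the convolution of \(U_\rho\) with a smooth probability density supported in the \(\delta\)-ball. It has the same three properties, and \(|U-U_\rho|\le\delta\). By convexity,
\begin{equation}\label{taylor}
0\le U(x+y)-U(x)-\la y,U'(x)\ra\le2D\rho^{1-p}\|y\|_F^p .
\end{equation}
If \(p=2\), we also have \(U''(x)[y,y]\le2D\rho^{-1}\|y\|_F^2\).

Let \(\zeta_s\), \(s\in[r,u]\), be the image of \(\xi+S_{t-s}Z^\delta(r,s)\) in \(F^*\), stopped at \(\tau_m\vee r\). By Lemma \ref{mild} and It\^o's formula, \(U(\zeta_u)=U(\zeta_r)+\mathcal A_u+H_u\). Here \(\mathcal A\) is the sum of the second order term and the compensator of the jump remainders \eqref{taylor}, and \(H\) is a local martingale. By (N2),
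\[
\mathcal A_u\le2D\rho^{1-p}\int_r^u\kappa(t-s)\,ds\le2D\rho^{1-p}v .
\]
The jumps of \(H\) are those of \(U(\zeta)\), so they are bounded by \(M\delta\). Since \(U'(x)\) lies in the unit ball of \(F\), conditions (N1), (N2) and \eqref{taylor} give
\[
\la H\ra_u\le2M^2C_0(u-r)+2(2D\rho^{1-p})^2(M\delta)^pv\le V\triangleq C'(u-r+\delta).
\]
In the last step we used \(\rho^{2-2p}v\le\rho^{2-p}\le1\). By Fact \ref{f:bern}, the probability that \(H_u\ge2\sqrt{VL}+4M\delta L\) is at most \(e^{-L}\). The claim follows.
\end{proof}

The next proposition takes the place of the factorization formula.

\begin{proposition}\label{max}
Assume \textup{(S1), (N1)} and \textup{(N2)}. For all \(T>0\) and \(\epsilon\in(0,1)\) there are \(\delta\in(0,\delta_h]\) and \(\theta\in(0,\epsilon)\) with \(\theta\nu(\delta)\le\epsilon\) such that, for every \(n\), the following hold with \(P^n\)-probability at least \(1-\epsilon\):
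\begin{enumerate}
\item[\textup{(i)}] Any two jumps of norm greater than \(\delta\) in \((0,T\wedge\tau_m]\) are more than \(\theta\) apart.
\item[\textup{(ii)}] \(\|R^\delta(r,t)\|\le\epsilon\) whenever \(0\le r\le t\le T\wedge\tau_m\) and \(t-r\le\theta\).
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Scales.} We may assume \(\kappa\ge1\). Let \(\ell_0,\ell_1,\dots\) be the sequence \(N_3,N_3^2,N_4,N_4^2,\dots\), and set
\[
\theta_j\triangleq2^{-\ell_j},\qquad\delta_j\triangleq\theta_j^{1/(4q)},\qquad v_j\triangleq\int_{\theta_{j+1}}^{2\theta_j}\kappa(s)\,ds .
\]
Since \(\ell_{j+1}\le2^{\sqrt{\ell_j}}\) for \(j\ge1\), the numbers \(e_j\triangleq2C(\sqrt{2\theta_j}+\sqrt{\delta_j})\ell_{j+1}\) are summable, where \(C\) is the constant from Lemma \ref{conc}. Each \(I_k\) with \(k\ge4\) is the union of two of the intervals \((\theta_{j+1},\theta_j]\), and \(2\theta_j\le\theta_{j-1}\). Thus \(\sum_jv_j<\infty\), and under (N2)(b) also \(\sum_jv_j^{1/p}<\infty\).

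Fix \(i\) so large that \(\delta_i\le\delta_h\) and \(\sum_{j\ge i}v_j\le1\). For \(t\in(0,T]\) and \(j\ge i\), put
\[
t_j\triangleq\theta_j\lfloor t/\theta_j\rfloor,\qquad u_j=u_j(t)\triangleq(t_j-\theta_j)^+,\qquad Y_j\triangleq S_{t_{j+1}-u_{j+1}}Z^{\delta_j}(u_j,u_{j+1}).
\]
Then \(u_j\le u_{j+1}<t\) and \(t-u_j<2\theta_j\). If \(u_j<u_{j+1}\), then \([t_{j+1}-u_{j+1},t_{j+1}-u_j]\subset[\theta_{j+1},2\theta_j]\). Otherwise, \(Y_j=0\). The times \(t_i,\dots,t_{j+1}\) are determined by \(t_{j+1}\), which takes at most \((T+1)/\theta_{j+1}\) values.

\emph{Step 2: The martingale terms.} For each \(j\ge i\) and each value of \(t_{j+1}\), we apply Lemma \ref{conc} to \(Y_j\) with \(v=v_j\) and \(L=2\ell_{j+1}\). The parameters \(\xi\) and \(\rho\) are chosen below. Since \(e^{-L}\le\theta_{j+1}^2\), the union of the exceptional events has probability at most \((T+1)\sum_{j>i}\theta_j\). We claim that outside this union, for all \(t\in(0,T\wedge\tau_m]\) and \(k>i\),
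\begin{equation}\label{chain}
\Big\|\sum_{i\le j<k}S_{t-t_{j+1}}Y_j\Big\|\le\sigma_i ,
\end{equation}
where the \(\sigma_i\) are deterministic and tend to zero as \(i\to\infty\).

Under (N2)(b), take \(\xi=0\) and \(\rho=v_j^{1/p}\). This gives \(\|Y_j\|\le(1+2D)v_j^{1/p}+e_j\), and \eqref{chain} follows by summation.

Under (N2)(a), take \(\rho\triangleq(\sum_{j\ge i}v_j)^{1/p}\) for all \(j\). Define \(x_i\triangleq0\) and \(x_{j+1}\triangleq S_{t_{j+1}-t_j}x_j+Y_j\). The vector \(\xi\triangleq S_{t_{j+1}-t_j}x_j\) is \(\mathcal F_{u_j}\)-measurable and depends on \(t\) only through \(t_{j+1}\). Lemma \ref{conc} and quasi-contractivity yield
\[
U_\rho(x_{j+1})\le e^{\omega(t_{j+1}-t_j)}U_\rho(x_j)+2D\rho^{1-p}v_j+e_j .
\]
The sum in \eqref{chain} equals \(S_{t-t_k}x_k\). By iteration, its norm is at most \(e^\omega((1+2D)\rho+\sum_{j\ge i}e_j)\). This proves the claim.

\emph{Step 3: Jumps and drift.} Up to time \(\tau_m\), jumps of norm greater than \(\delta_j\) have intensity at most \(\nu(\delta_j)=C_0\theta_j^{-1/4}\). By optional stopping at their successive times, the probability that two of them in \((0,T\wedge\tau_m]\) are at most \(2\theta_j\) apart is bounded by \(2T\theta_j\nu(\delta_j)^2=2TC_0^2\theta_j^{1/2}\). We discard these events for all \(j\ge i\).

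Let \(t\in(0,T\wedge\tau_m]\). Since \(S_{t-u_j}X_{u_j}\to X_{t-}\), telescoping gives
\[
X_{t-}-S_{t-u_i}X_{u_i}=\sum_{j\ge i}\Big(S_{t-t_{j+1}}Y_j+\int_{u_j}^{u_{j+1}}S_{t-s}b_{\delta_j}(X_s)\,ds+\sum_{u_j<s\le u_{j+1}}S_{t-s}\Delta X_s\1_{\{\|\Delta X_s\|>\delta_j\}}\Big).
\]
The \(j\)-th integral has norm at most \(2M\theta_j(C_0+\|h\|_\infty\nu(\delta_j))\le C''\theta_j^{3/4}\).

Every jump in \((u_i,t)\) of norm greater than \(\delta_i\) occurs exactly once on the right-hand side. Any other jump occurring there has norm in \((\delta_l,\delta_{l-1}]\) for some \(l>i\). It belongs to a term with \(j\ge l\), and therefore lies in \((u_l,t)\). This interval is shorter than \(2\theta_l\), so there is at most one such jump for each \(l\). Taking also a possible jump at time \(t\) into account, we obtain
\begin{equation}\label{base}
\|R^{\delta_i}(u_i(t),t)\|\le\sigma_i'\triangleq\sigma_i+C''\sum_{j\ge i}\theta_j^{3/4}+M\sum_{j\ge i}\delta_j+\delta_i .
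\end{equation}
With \(u_i(0)\triangleq0\), this also holds for \(t=0\).

\emph{Step 4: Conclusion.} Let \(r\le t\le T\wedge\tau_m\) with \(t-r\le\theta_i\). Then either \(u_i(t)=u_i(r)\), or \(u_i(t)=u_i(r)+\theta_i\). In the second case, \(u_i(u_i(t))=u_i(r)\). By \eqref{cocycle} and \eqref{base}, in both cases \(\|R^{\delta_i}(u_i(r),t)\|\le(1+M)\sigma_i'\). Using \eqref{cocycle} again, we get \(\|R^{\delta_i}(r,t)\|\le(1+2M)\sigma'_i\).

As \(i\to\infty\), the numbers \(\sigma_i'\) and \(\theta_i\nu(\delta_i)\) and the total probability of the discarded events tend to zero. So we can take \(\delta=\delta_i\) and \(\theta=\theta_i\) with \(i\) large.
\end{proof}

\subsection{Proof of Proposition \ref{tight}}\label{p:tight}
We write \(C^\epsilon\) for the closed \(\epsilon\)-neighborhood of a set \(C\). The \emph{compact containment condition} states that for all \(T,\epsilon>0\) there is a compact \(C\subset\B\) with
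\begin{equation}\label{cc}
\inf_nP^n\big(X_{t\wedge\tau_m}\in C\text{ for all }t\le T\big)\ge1-\epsilon .
\end{equation}
It is implied by tightness \cite[Remark 3.7.3]{EK}. It suffices to verify \eqref{cc} with \(C^\epsilon\) in place of \(C\): apply this weaker statement with \(\epsilon2^{-k}\) and intersect the resulting neighborhoods, which gives a closed and totally bounded set. The same remark applies to tightness of measures on \(\B\).

\emph{Step 1: \eqref{cc} implies \textup{(T1)} and \textup{(T2)}.} Condition (T1) is immediate. For (T2), we may assume \(\delta\le1\). Let \(\mathcal N\) be the number of jumps of norm greater than \(\delta\) up to time \(T\wedge\tau_m\). Its compensator is bounded by \(T\nu(\delta)\), so \(\sup_nE^n[\mathcal N^2]<\infty\). By Lemma \ref{mild}, \(\Lambda^n(G)\) is the expected number of these jumps which lie in \(G\). On the event in \eqref{cc}, all of them lie in the compact set \(C-C\). Hence \(\Lambda^n((C-C)^c)\le(\epsilon E^n[\mathcal N^2])^{1/2}\).

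\emph{Step 2: \textup{(T1)} and \textup{(T2)} imply \eqref{cc}.} Take \(\delta\) and \(\theta\) from Proposition \ref{max}. By (T1) and the tightness of \((\eta^n)\), there is a compact set \(C_1\) which, with probability at least \(1-\epsilon\), contains \(X_0\) and all \(X_r\) with \(r\in\theta\N\), \(r\le T\) and \(r<\tau_m\). By (T2), there is a compact set \(C_2\ni0\) which, with probability at least \(1-\epsilon\), contains all jumps of norm greater than \(\delta\) up to time \(T\wedge\tau_m\). By (S1), the set
\[
C\triangleq\{S^n_sx+S^n_{s'}y\colon n\in\N\cup\{\infty\},\ s,s'\in[0,1],\ x\in C_1,\ y\in C_2\}
\]
is compact. For \(t\in(0,T\wedge\tau_m]\), apply Proposition \ref{max} with \(r\) the largest multiple of \(\theta\) strictly below \(t\). It follows that, with probability at least \(1-3\epsilon\), we have \(X_{t\wedge\tau_m}\in C^\epsilon\) for all \(t\le T\).

\emph{Step 3: \eqref{cc} implies tightness.} We check the hypotheses of Fact \ref{f:aldous} for the stopped processes. Their marginals are tight by \eqref{cc}. Let \(\rho_n\le T-1\) be stopping times and let \(s_n\to0\). Put \(r\triangleq\rho_n\wedge\tau_m\) and \(t\triangleq(\rho_n+s_n)\wedge\tau_m\). Take \(C\) from \eqref{cc} and \(\delta,\theta\) from Proposition \ref{max}. The probability of a jump of norm greater than \(\delta\) in \((r,t]\) is at most \(s_n\nu(\delta)\). Thus, for large \(n\) and with probability at least \(1-2\epsilon-s_n\nu(\delta)\),
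\[
\|X_t-X_r\|\le\epsilon+\sup_{s\le s_n}\sup_{x\in C}\|S^n_sx-x\| .
\]
The supremum tends to zero by (S1). Since \(\epsilon\) is arbitrary, Aldous's condition holds. This proves (i).

\emph{Step 4: Proof of \textup{(ii)}.} The case \(t=0\) holds by assumption. Let \(0<\epsilon<t\wedge1\), and take \(\delta,\theta\) from Proposition \ref{max} with \(T=t\). Let \((z_i)\) be dense in \(\B\) and put \(C_k\triangleq\{z_1,\dots,z_k\}\).

There is a \(k\) such that \(S^n_\theta(B_m)\subset C_k^\epsilon\) for all \(n\ge k\). Otherwise we could find \(n_k\uparrow\infty\) and \(x_k\in B_m\) with \(S^{n_k}_\theta x_k\notin C_k^\epsilon\). Such a sequence is not totally bounded, which contradicts (S2).

A jump of norm greater than \(\delta\) occurs in \((t-\theta,t\wedge\tau_m]\) with probability at most \(\theta\nu(\delta)\le\epsilon\). Hence Proposition \ref{max}(ii), with \(r=t-\theta\), gives
\[
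P^n(X_t\notin C_k^{2\epsilon},\ t<\tau_m)\le2\epsilon,\qquad n\ge k .
\]
Enlarging \(C_k\) takes care of the finitely many remaining \(n\).

\emph{Step 5: Proof of \textup{(iii)}.} Let \(\delta\le1\) and
\[
\Lambda^n_s(\cdot)\triangleq E^n\big[K^n(X_s,\cdot\cap\{\|y\|>\delta\})\1_{\{s<\tau_m\}}\big].
\]
These measures have mass at most \(\nu(\delta)\). By (T1) and (J), they are tight for each fixed \(s\). With \(C_k\) as in Step 4, dominated convergence yields
\[
\sup_n\Lambda^n(\B\setminus C_k^\epsilon)\le\int_0^T\sup_n\Lambda^n_s(\B\setminus C_k^\epsilon)\,ds\to0\quad\text{as }k\to\infty,
\]
for every \(\epsilon>0\). This proves (T2). \qed

\subsection{Proof of Theorem \ref{th2}}\label{p:th2}
For (i) \(\Rightarrow\) (ii), apply Theorem \ref{th1}(iii) with \(f^n=f\) and \(\eta^n=\varepsilon_{x_n}\), where \(x_n\to x\). The implication (ii) \(\Rightarrow\) (iii) is trivial. To prove (iii) \(\Rightarrow\) (i), suppose that \(S\) is not compact. By Lemma \ref{mild}, the solutions to an MP \((A,b,0,0)\) are the laws carried by the continuous solutions of
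\begin{equation}\label{ode}
u(t)=S_tu(0)+\int_0^tS_{t-s}b(u(s))\,ds .
\end{equation}
We construct a bounded continuous \(b\) for which \eqref{ode} is uniquely solvable for every initial value, but the solution depends discontinuously on it.

\emph{Step 1: Curves.} There is a \(t_0\in(0,1]\) such that \(S_{t_0}\) is not compact. By reflexivity and the density of \(D(A)\), there is a bounded weakly null sequence \((x_n)\subset D(A)\) with \(\inf_n\|S_{t_0}x_n\|>0\). By the semigroup law, there is a \(c>0\) such that \(\|S_tx_n\|\ge c\) for all \(t\le t_0\) and all \(n\). Since \(S^*\) is strongly continuous, \(\sup_{t\le2}|\la S_tx_n,\psi\ra|\to0\) for each \(\psi\in\B^*\).

Choose \(z\in D(A)\) and \(y^*\in D(A^*)\) with \(\la z,y^*\ra=1\), and put \(r_n\triangleq4^{-n}\). Passing to a subsequence of \((x_n)\), we may assume
\begin{equation}\label{small}
|\la S_tx_n,y^*\ra|+|\la S_tx_n,A^*y^*\ra|\le r_n/10,\qquad t\le2 .
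\end{equation}
For \(t\in[0,t_0]\), define
\[
\phi_n(t)\triangleq r_n(1+t)z+t^2S_tx_n,\qquad w_n(t)\triangleq r_n\big(z-(1+t)Az\big)+2tS_tx_n .
\]
Then \(\phi_n'=A\phi_n+w_n\), each \(w_n\) is Lipschitz, and \(\|w_n(t)\|\le C(r_n+t)\). The function \(g_n\triangleq\la\phi_n,y^*\ra\) satisfies \(g_n(0)=r_n\) and, by \eqref{small}, \(0.8r_n\le g_n'\le1.2r_n\). We extend its inverse to \(\R\) by constants on both sides and set \(s_n(x)\triangleq g_n^{-1}(\la x,y^*\ra)\).

\emph{Step 2: The drift.} Let \(\Gamma_n\triangleq\phi_n([0,t_0])\) and \(O_n\triangleq\{x\colon\operatorname{dist}(x,\Gamma_n)<r_n^2\}\). There is an \(n_0\) such that
\begin{equation}\label{label}
0.9r_n\le\la x,y^*\ra\le2.3r_n,\qquad x\in O_n,\ n\ge n_0 .
\end{equation}
In particular, the sets \(O_n\), \(n\ge n_0\), are disjoint. We define
\[
b(x)\triangleq\sum_{n\ge n_0}\big(1-r_n^{-2}\operatorname{dist}(x,\Gamma_n)\big)^+\,w_n(s_n(x)).
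\]
This map is bounded, and each summand is Lipschitz. If \(y_k\in O_{n_k}\) and \(n_k\to\infty\), then \(y_k\to0\) weakly. Hence every \(x\ne0\) has a neighborhood which meets only finitely many \(O_n\), and \(b\) is locally Lipschitz on \(\B\setminus\{0\}\).

For \(x\in O_n\), choose \(s\) with \(\|x-\phi_n(s)\|<r_n^2\). Then \(|s_n(x)-s|\le Cr_n\) and \(cs^2\le\|x\|+Cr_n\). Moreover, \(r_n\le C\|x\|\) by \eqref{label}. It follows that \(\|b(x)\|\le C\|x\|^{1/2}\), so \(b\) is continuous on all of \(\B\).

\emph{Step 3: Well-posedness.} By \eqref{small}, there is a \(C_1\ge1\) such that \(|\la S_tb(x),y^*\ra|\le C_1r_n\) for \(x\in O_n\) and \(t\le1\). Let \(u\) solve \eqref{ode} with \(u(0)=0\), and put \(T\triangleq1/(2C_1)\). Suppose that \(u([0,T])\) meets one of the sets \(O_n\), \(n\ge n_0\), and take the smallest such \(n\). Then \eqref{ode} gives \(|\la u(t),y^*\ra|\le C_1Tr_n=r_n/2\) on \([0,T]\). This contradicts \eqref{label}. Thus \(b(u)=0\), and hence \(u=0\), on \([0,T]\). By iteration, \(u\equiv0\).

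Away from the origin, solutions exist locally and are unique. Since \(b\) is bounded, they extend until they hit the origin, where they must then remain. So the MP \((A,b,0,0)\) is well-posed.

Finally, \(b(\phi_n(t))=w_n(t)\), so \(\phi_n\) solves \eqref{ode} on \([0,t_0]\). We have \(\phi_n(0)\to0\), while \(\liminf_n\|\phi_n(t_0)\|\ge ct_0^2\). Hence the MP is not Feller. \qed

\subsection{Proof of Theorem \ref{th3}}\label{p:th3}
The semigroup will act on a sequence of blocks with widely separated time scales. Fast rotations align the noise in each block with one vector of a conditional basis, and these vectors add up almost like in \(\ell^1\).

\emph{Step 1: The space.} Fix \(\alpha\in(\beta-\frac12,\frac12)\). By Fact \ref{f:bab}, the unit vectors
\[
f_k(x)\triangleq c_kx^{-\alpha}\cos((k-1)x),\qquad k\ge1,
\]
form a Schauder basis of \(L^2(0,\pi)\). The normalizing constants satisfy \(\inf_kc_k>0\). Put
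\[
\lambda_k\triangleq N_{2k+2},\qquad d_k\triangleq\lceil k^{-2\beta}\lambda_k\rceil,\qquad\omega_{k,j}\triangleq\tfrac{2\pi}3\,4^j\lambda_k^2,\quad 1\le j\le d_k .
\]
Since \(d_k\le\lambda_k\) and \(\lambda_{k+1}=2^{2^{\lambda_k}}\), we have \(\omega_{k,j}\le\lambda_{k+1}\) and \(\lambda_{k+1}^{-2}\le4^{-d_k}\lambda_k^{-2}\).

Let \(\B\) be the orthogonal sum of \(L^2(0,\pi)\) and Euclidean spaces \(F_k\) of dimension \(2d_k-1\). The subspaces \(E_k\triangleq\R f_k\oplus F_k\) form a Schauder decomposition of \(\B\). Let \(\Pi_k\) be its coordinate projections. Then \(Q_k\triangleq\Pi_1+\dots+\Pi_k\) and \(\Pi_k\) are bounded uniformly in \(k\). We identify \(E_k\) isometrically with the real Hilbert space \(\mathbb C^{d_k}\) in such a way that \(f_k=d_k^{-1/2}(1,\dots,1)\). Then \(\mathrm i\R^{d_k}\subset F_k\).

\emph{Step 2: The semigroup.} Let \(O_k(t)\triangleq\operatorname{diag}(e^{\mathrm i\omega_{k,j}t})_{j\le d_k}\) on \(E_k\). Define \(S_0\triangleq\mathrm{Id}\) and
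\[
S_t\triangleq\sum_ke^{-\lambda_kt}O_k(t)\Pi_k,\qquad t>0 .
\]
The series converges in the Hilbert--Schmidt norm, so \(S_t\) is compact. By summation by parts,
\[
\sum_ke^{-\lambda_kt}\Pi_k=\sum_k(e^{-\lambda_kt}-e^{-\lambda_{k+1}t})Q_k ,
\]
which is bounded uniformly in \(t\). Its distance from \(S_t\) is at most \(C\sum_ke^{-\lambda_kt}(2\wedge\lambda_{k+1}t)\). In this sum, at most one index satisfies \(\lambda_kt\le1<\lambda_{k+1}t\). The terms before and after it have bounded sums, because \(\lambda_{k+1}\ge2\lambda_k\). Thus \(S\) is uniformly bounded. It is a \(C_0\)-semigroup on each \(E_k\), and therefore on \(\B\).

Since \(d_k\le2k^{-2\beta}\lambda_k\), the triangle inequality gives
\[
\Big(\int_{I_l}\|S_s\|^2_\HS\,ds\Big)^{1/2}\le C\sum_kk^{-\beta}\Big(\lambda_k\int_{I_l}e^{-2\lambda_ks}ds\Big)^{1/2}.
\]
The last bracket is at most \(N_{2k+2}/N_l\) for \(l\ge2k+2\), and at most \(\exp(-2N_{2k+2}/N_{l+1})\) for \(l<2k+2\). In both cases it is at most \(2^{-|l-2k-2|}\). This implies \eqref{decay}.

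\emph{Step 3: The processes.} Let \(a^n\) be the orthogonal projection onto the sum of the mutually orthogonal spaces \(\mathrm i\R^{d_k}\subset F_k\), \(n\le k<2n\). Clearly, \(a^n\to0\) strongly. The process \(X^n_t\triangleq\int_0^tS_{t-s}a^n\,dW_s\) is a continuous Ornstein--Uhlenbeck process in the finite-dimensional invariant subspace \(E_n+\dots+E_{2n-1}\). Its law \(P^n\) solves the MP \((A,0,a^n,0,\varepsilon_0)\). Its component in \(E_k\) has the coordinates
\[
\zeta_{k,j}(t)=\mathrm i\int_0^te^{(-\lambda_k+\mathrm i\omega_{k,j})(t-s)}\,dW_{k,j}(s),
\]
where the \(W_{k,j}\) are independent real Brownian motions. The coefficient of \(f_k\) is
\[
\xi_k(t)\triangleq d_k^{-1/2}\sum_j\operatorname{Re}\zeta_{k,j}(t).
\]

\emph{Step 4: Aligning the phases.} We construct nested random intervals \(J_k=[s_k,s_k+\lambda_k^{-2}]\), \(n\le k\le2n\), such that \(s_n=\frac12\) and \(s_k\) depends only on the \(W_{l,j}\) with \(l<k\). Suppose that \(J_k\) is given.

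An interval of length \(8\pi/3\) contains an interval of length \(2\pi/3\) whose center is prescribed modulo \(2\pi\). Hence every interval of length \(4^{1-j}\lambda_k^{-2}\) contains an interval of length \(4^{-j}\lambda_k^{-2}\) on which
\begin{equation}\label{phase}
\operatorname{Re}\big(e^{\mathrm i\omega_{k,j}(t-s_k)}\zeta_{k,j}(s_k)\big)\ge\tfrac12|\zeta_{k,j}(s_k)| .
\end{equation}
We apply this for \(j=1,\dots,d_k\) in turn, always choosing the leftmost subinterval. This yields \(J_{k+1}\subset J_k\) on which \eqref{phase} holds for all \(j\).

For \(t\in J_k\), we have
\[
\zeta_{k,j}(t)=e^{(-\lambda_k+\mathrm i\omega_{k,j})(t-s_k)}\Big(\zeta_{k,j}(s_k)+\mathrm i\int_{s_k}^te^{(\lambda_k-\mathrm i\omega_{k,j})(s-s_k)}\,dW_{k,j}(s)\Big).
\]
The time \(s_k\ge\frac12\) is independent of \(W_{k,j}\). Conditionally on it, \(\zeta_{k,j}(s_k)\) is centered Gaussian with second moment at least \(1/(4\lambda_k)\). So \(E|\zeta_{k,j}(s_k)|\ge c\lambda_k^{-1/2}\). By Doob's inequality, the supremum over \(J_k\) of the modulus of the stochastic integral has expectation at most \(C/\lambda_k\). Together with \eqref{phase}, this gives, for large \(k\),
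\begin{equation}\label{gain}
E\Big[\inf_{t\in J_{k+1}}\xi_k(t)\Big]\ge\sqrt{d_k}\,\big(c'\lambda_k^{-1/2}-C\lambda_k^{-1}\big)\ge c''k^{-\beta}.
\end{equation}

\emph{Step 5: Conclusion.} Let \(y_n\in L^2(0,\pi)\) be the unit vector proportional to \(x^\alpha\1_{(0,1/(2n))}(x)\). Direct integration shows that \(\la f_k,y_n\ra\ge cn^{\alpha-1/2}\) for \(k<2n\). Since \(y_n\) is orthogonal to all \(F_k\), we have \(\la X^n_t,y_n\ra=\sum_{n\le k<2n}\xi_k(t)\la f_k,y_n\ra\). We evaluate this at the time \(s_{2n}\), which lies in all the intervals \(J_k\). By \eqref{gain}, for large \(n\),
\[
E\Big[\sup_{t\le1}\la X^n_t,y_n\ra\Big]\ge cn^{1/2+\alpha-\beta}\to\infty .
\]
The variance of \(\la X^n_t,y_n\ra\) is bounded by \(\sup_s\|S_s\|^2\) for \(t\le1\). By Gaussian concentration, the suprema tend to infinity in probability. This proves (i).

For (ii), note that \(\int_0^1\|S_s\|_\HS^2\,ds<\infty\) by \eqref{decay}, because \(2\beta>1\). The process \(Y_t\triangleq\int_0^tS_{t-s}\,dW_s\) is the sum of \(X^n\) and an independent symmetric process. With suprema taken over \(\mathbb Q\cap[0,1]\), it follows that
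\[
P(\sup\|Y_t\|>R)\ge\tfrac12P(\sup\|X^n_t\|>R)\to\tfrac12\quad\text{as }n\to\infty,
\]
for every \(R>0\). Thus \(\sup\|Y_t\|=\infty\) with probability at least \(\frac12\). \qed

\appendix
\section{Results Used in the Proofs}

\begin{fact}[{\cite[Theorem 2]{C}}]\label{f:criens}
Let the MP \((A,b,a,K)\) be well-posed. Then \(P\triangleq\int P_x\,\eta(dx)\) is its unique solution with initial law \(\eta\), see \cite[Theorem 3.2]{C19}. If \(P^n\in\cM(A^n,b^n,a^n,K^n,\eta^n)\), if \textup{(M1)--(M3)} hold, and if \((P^n\circ X^{-1}_{\cdot\wedge\tau_m})_{n\in\N}\) is tight for every \(m\in\N\), then \(P^n\to P\) weakly.
\end{fact}

\begin{fact}[Aldous's criterion, see {\cite[Proposition 1]{C}}]\label{f:aldous}
A sequence \((Q^n)\) of laws on \(\Omega\) is tight if the following two conditions hold. First, \((Q^n\circ X_t^{-1})_{n\in\N}\) is tight for each \(t\). Second, \(Q^n(\|X_{\rho_n+s_n}-X_{\rho_n}\|\ge\epsilon)\to0\) for all \(\epsilon>0\), all uniformly bounded stopping times \(\rho_n\) and all positive numbers \(s_n\to0\).
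\end{fact}

\begin{fact}[{\cite[Lemma 2.1]{vdG}}]\label{f:bern}
Let \(H\) be a real local martingale with \(H_0=0\), \(|\Delta H|\le c\) and \(\la H\ra_t\le V\). Then \(P(H_t\ge z)\le\exp(-z^2/(2V+2cz))\) for all \(z>0\).
\end{fact}

\begin{fact}[{\cite{Bab}, see also \cite[Example 10.2.32]{HNVW}}]\label{f:bab}
For \(0<\alpha<\frac12\), the trigonometric system, ordered by increasing absolute frequency, is a Schauder basis of \(L^2((-\pi,\pi),|x|^{-2\alpha}dx)\). Restricting to even functions, \((x^{-\alpha}\cos(kx))_{k\ge0}\) is a Schauder basis of \(L^2(0,\pi)\).
\end{fact}

\end{document}
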